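\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\title[Polynomial bounds for automorphisms]{Polynomial bounds for automorphisms and birational transformations of holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IH}{\mathbb{H}}
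\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We show that the groups of automorphisms and of birational transformations of a projective irreducible holomorphic symplectic manifold of Picard number at least three are generated by maps whose degree is polynomial in the degree of the polarization and in the discriminant of the N\'eron--Severi lattice. The cone conjecture holds with bounds of the same kind. In Picard number two no polynomial bound exists. We also show that, when the discriminant is large, every Hodge monodromy operator is congruent modulo any integer to an automorphism of polynomially bounded degree.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective irreducible holomorphic symplectic manifold, with Beauville--Bogomolov form $q$. Extending a theorem of Sterk~\cite{Sterk} on K3 surfaces, Boissi\`ere--Sarti~\cite{BoSa} proved that $\Bir(X)$ is finitely generated, and asked whether $\Aut(X)$ is. Cattaneo--Fu~\cite{CF} answered this question: both groups are finitely presented. Their proof uses the cone conjecture, established by Markman~\cite{Markman} for the movable cone and by Amerik--Verbitsky~\cite{AV17,AV20} and Markman--Yoshioka~\cite{MY} for the nef cone.

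These theorems do not say where the generators are to be found. Given an ample class $h$, the size of a map $f$ is measured by the integer $q(h,f^*h)$; by the Fujiki relation it is the usual degree of $f$, divided by a constant times $q(h)^{\frac12\dim X-1}$. For many K3 surfaces generators can be computed~\cite{Shimada}, but we know of no general estimate for their degrees, or for the size of a cone whose translates cover the nef cone.

For the full orthogonal group of an indefinite lattice the corresponding problem is classical. Siegel~\cite{Siegel} obtained exponential bounds in reduction theory, and Li--Margulis~\cite{LM} obtained polynomial ones in rank at least three, including bounds for generators. The group $\Aut(X)$, however, is only the stabilizer of a chamber in an arithmetic group, and its index is usually infinite. If the walls of the chamber are mirrors of reflections, as for K3 surfaces or for movable cones, one can hope to transfer estimates by folding. The walls coming from flops need not be mirrors, and nothing obvious prevents the chamber from winding through the arithmetic quotient as a long corridor.

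Our first main result (Theorem~\ref{th:main}) gives polynomial bounds in all cases. Suppose that the Picard number $\rho$ is at least three and let $\Delta$ be the absolute value of the discriminant of $\NS(X)$. Then $\Aut(X)$ and $\Bir(X)$ are generated, with relations of length three, by maps satisfying
$$
q(h,f^*h)\leq C\Delta^{c}\,q(h)^2,
$$
where $c$ depends only on $\rho$ and $C$ only on the deformation type. The nef cone and the movable cone are covered by the translates of a cone spanned by classes $v$ with $q(h,v)\leq C\Delta^cq(h)$. Two such manifolds which are isomorphic (or birational) are so by a map of polynomial degree. A power of $\Delta$ is necessary, and for $\rho=2$ the degree of the generators can be exponential in $\sqrt\Delta$ (Proposition~\ref{prop:sharp}).

The global Torelli theorem produces an automorphism from a Hodge monodromy operator only if the operator preserves the K\"ahler cone, a condition which is hard to meet in practice. Our second main result (Theorem~\ref{th:approx}) removes this condition modulo any integer $m$. If $\rho\geq3$ and $\Delta$ is large, every Hodge monodromy operator is congruent modulo $m$ to an automorphism, of degree polynomial in $m$ and $\Delta$. We have not found either theorem in the literature, even for K3 surfaces.

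Both follow from one estimate (Proposition~\ref{prop:diam}): away from the cusps, a chamber has diameter $O(\log\Delta)$ modulo its stabilizer. When $\Delta$ is large, the walls near any point are all orthogonal to a common vector. A convexity argument then shows that only a small part of a chamber is close to its boundary, so that the chamber inherits the expansion of the ambient arithmetic manifold. Deducing a logarithmic diameter from a spectral gap is a known method (see Brooks~\cite{Brooks}); the uniform gap is also the main tool in~\cite{LM}, and in the work of Agol--Belolipetsky--Storm--Whyte~\cite{ABSW} on reflection groups. The double counting in Lemma~\ref{lem:transport} is the mass transport principle, as in Benjamini--Schramm~\cite{BeSc}.

We do not optimize the exponent $c$. The constant $C$ depends on the index of the monodromy group and on the Amerik--Verbitsky bound for the squares of wall divisors, which are not explicit for a hypothetical new deformation type.

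\section{Monodromy, walls and the spectral gap}
\label{s:tools}

Let $X$ be a projective irreducible holomorphic symplectic manifold; K3 surfaces are allowed. Put $\Lambda:=H^2(X,\IZ)$, $N:=\NS(X)$ and $T:=N^\perp$. We assume that the rank $\rho$ of $N$ is at least three, so that $b_2(X)\geq5$, and we put $k:=\rho-1$. The vectors of square $1$ in the positive cone of $N_\IR$ form a hyperbolic space $\IH$ of dimension $k\geq 2$, and $\Orth^+(N)$ is the group of isometries of $N$ preserving $\IH$. For a set $\cW\subset N$ of vectors of negative square, the hyperplanes $\delta^\perp$, $\delta\in\cW$, are the \emph{walls}, and the components of their complement are the \emph{chambers}. We denote by $\Nef^+(X)$ and $\Mov^+(X)$ the convex cones generated by the integral classes of the nef cone and of the closed movable cone.

We use the following results.
\begin{itemize}
\item[(a)] The monodromy group $\Mon^2(X)$ has finite index $\iota$ in $\Orth(\Lambda)$ (see \cite{Verbitsky} and \cite[Theorem~8.2]{BL}). Its subgroup $\Mon^2_{\Hdg}(X)$ of Hodge isometries preserves the positive cone. An element of $\Mon^2_{\Hdg}(X)$ is induced by an automorphism if and only if it preserves the ample cone, and by a birational transformation if and only if it preserves the movable cone \cite[Theorem~1.3 and \S6]{Markman}.
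\item[(b)] The ample cone is a chamber for a $\Mon^2_{\Hdg}(X)$-invariant set of primitive classes, the wall divisors \cite{AV15,Mongardi}. The interior of the movable cone is a chamber for another such set \cite[\S6]{Markman}. The classes $\delta$ of both sets satisfy $-M\leq q(\delta)<0$, where $M\geq1$ depends only on the deformation type \cite{AV17,AV20,Markman}.
\item[(c)] Let $\Lambda$ have signature $(3,b-3)$ with $b\geq5$. Then every arithmetic subgroup of $\Spin(\Lambda_\IQ)$ is a congruence subgroup \cite{Kneser,Ragh,PR}.
\item[(d)] Let $N$ have signature $(1,k)$ with $k\geq2$. For every congruence subgroup $\widetilde\Gamma$ of $\Spin(N_\IQ)$, the Laplacian of $\widetilde\Gamma\backslash\IH$ has no spectrum in $(0,3/16)$.
\end{itemize}

For $k=2$, (d) is Selberg's theorem~\cite{Selberg} together with the Jacquet--Langlands correspondence~\cite{JL}. For $k\geq3$ it is due to Burger--Sarnak~\cite{BuSa}; let us recall why the constant does not depend on $N$. An eigenvalue $s(k-1-s)$ with $0<s<(k-1)/2$ has a spherical function of order $e^{-st}$. Restrict the corresponding representation to the spin group of a rational subspace of signature $(1,2)$. The restriction has no invariant vector, and it is weakly contained in the automorphic spectrum of this subgroup by \cite[Theorem~1.1]{BuSa}. The case $k=2$ then gives $s\geq1/4$, and the eigenvalue is at least $3/16$.

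For $m\geq1$, let $\Gamma_m$ be the group of the $\gamma\in\Mon^2(X)$ which are the identity on $T$ and on $\Lambda/3m\Lambda$. It is a subgroup of $\Mon^2_{\Hdg}(X)$, and we identify it with its image in $\Orth^+(N)$.

\begin{lemma}\label{lem:group}
The group $\Gamma=\Gamma_m$ is torsion free, of index at most $\iota(3m)^{\rho^2}\Delta^\rho$ in $\Orth^+(N)$. Every Lipschitz function $F$ with compact support on $\Gamma\backslash\IH$, vanishing on at least half of the volume, satisfies
\begin{equation}\label{eq:gap}
\int|\nabla F|^2\geq\frac3{32}\int F^2.
\end{equation}
\end{lemma}

\begin{proof}
The group is torsion free by Minkowski's lemma. The finite group $N^\vee/3mN$ has order $(3m)^\rho\Delta$ and is generated by $\rho$ elements, so the subgroup of $\Orth^+(N)$ acting trivially on it has index at most $(3m)^{\rho^2}\Delta^\rho$. Its elements extend by the identity of $T$ to isometries of $\Lambda$ which are trivial modulo $3m$. Those whose extension lies in $\Mon^2(X)$ form a subgroup of index at most $\iota$, contained in $\Gamma_m$.

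By (a) and (c), some congruence subgroup of $\Spin(\Lambda_\IQ)$ maps to monodromy operators which are trivial modulo $3m$. Its intersection with $\Spin(N_\IQ)$ is a congruence subgroup which maps into $\Gamma_m$. So (d) holds for $\Gamma_m\backslash\IH$. If $\overline F$ is the mean of $F$, then $\int(F-\overline F)^2\geq\frac12\int F^2$ by the Cauchy--Schwarz inequality, and \eqref{eq:gap} follows.
\end{proof}

\section{Hyperbolic lattices and their chambers}
\label{s:lattices}

This section and the next one concern the following data:
\begin{itemize}
\item an integral lattice $N$ of signature $(1,k)$, $k=\rho-1\geq2$, and of discriminant $\pm\Delta$;
\item a set $\cW$ of vectors $\delta\in N$ with $-M\leq q(\delta)<0$;
\item a torsion free subgroup $\Gamma\subset\Orth^+(N)$ of index at most $I$, which preserves $\cW$ and satisfies \eqref{eq:gap}.
\end{itemize}
The letter $c$ denotes positive constants depending only on $\rho$, and $C$ positive constants depending only on $\rho$ and $M$; they may change from line to line. We write $B(x,r)$ for the open balls of $\IH$, and $\bar v:=v/\sqrt{q(v)}\in\IH$ for $v$ in the positive cone. Chambers are viewed as open convex subsets of $\IH$. For a chamber $A$ we denote by $\Gamma_A$ its stabilizer and by $\widehat A\subset N_\IR$ the closed cone over it.

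A point $x\in\IH$ defines a Euclidean norm $\|v\|_x^2:=2q(x,v)^2-q(v)$, for which $N$ has covolume $\sqrt\Delta$. We have
\begin{equation}\label{eq:norm}
\begin{gathered}
|q(v,w)|\leq\|v\|_x\|w\|_x,\qquad \|v\|_y\leq e^{\dist(x,y)}\|v\|_x,\\
\|\delta\|_x^2=-q(\delta)\cosh\bigl(2\dist(x,\delta^\perp)\bigr)\quad\text{if }q(\delta)<0.
\end{gathered}
\end{equation}
In particular the walls form a locally finite family.

Put $\varepsilon:=1/(2\sqrt M)$. To each primitive isotropic vector $u\in N$ in the closure of the positive cone we attach the horoball $B_u:=\{x\in\IH\,|\,q(x,u)<\varepsilon\}$, and we let $\IH_0$ be the complement of their union. Since $\|u\|_x=\sqrt2\,q(x,u)$, the first inequality of \eqref{eq:norm} and the integrality of $q$ show that the closed horoballs are disjoint, and that a wall $\delta^\perp$ meeting $\overline{B_u}$ satisfies $q(\delta,u)=0$.

Pushing each $B_u$ onto its boundary along the geodesics issued from $u$ defines a deformation retraction $\pi\colon\IH\to\IH_0$. By the previous remark it preserves every wall and every chamber. Hence
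$$
A_0:=\overline A\cap\IH_0
$$
is a deformation retract of $\overline A$, and is contractible. For $x\in B_u$ we have $\dist(x,\pi(x))=\log(\varepsilon/q(x,u))$, so that
\begin{equation}\label{eq:depth}
\dist\bigl(\bar h,\pi(\bar h)\bigr)\leq\tfrac12\log q(h)\quad\text{for every $h\in N$ in the positive cone}.
\end{equation}

Let $x\in\IH_0$. Every nonzero $v\in N$ has $\|v\|_x\geq\varepsilon$, because $\|v\|_x^2\geq|q(v)|$ and $x$ lies in no horoball. By Minkowski's reduction theory, $N$ has a basis with $\prod\|b_i\|_x\leq c\sqrt\Delta$; we call it \emph{reduced at $x$}. By Cramer's rule and Hadamard's inequality,
\begin{equation}\label{eq:basis}
\|b_i\|_x\leq C\sqrt\Delta,\qquad |v_i|\leq C\|v\|_x\quad\text{for all }v=\sum v_ib_i\in N_\IR.
\end{equation}

\begin{lemma}\label{lem:volume}
The quotient $\Gamma\backslash\IH_0$ is compact and $\vol(\Gamma\backslash\IH)\leq CI\Delta^c$.
\end{lemma}

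\begin{proof}
The Gram matrix for $q$ of a reduced basis has entries at most $C\Delta$, so there are at most $C\Delta^c$ such matrices. Suppose that $x,y\in\IH_0$ have reduced bases with the same Gram matrix. After moving $y$ by $\Orth^+(N)$, the two bases agree up to sign. Then \eqref{eq:basis} gives $\|x\|_y\leq C\sqrt\Delta$, so $\dist(x,y)\leq\log(C\sqrt\Delta)$. Therefore $\Gamma\backslash\IH_0$ is covered by $CI\Delta^c$ balls of radius $\log(C\sqrt\Delta)$. Finally, at least half of the volume of each cusp $\Gamma_u\backslash B_u$ lies within distance $1$ of its boundary.
\end{proof}

\begin{lemma}\label{lem:small}
Let $A$ be a chamber and $x\in A_0$.
\begin{enumerate}
\item The vector $x$ is a nonnegative linear combination of classes $v\in N\cap\widehat A$ with $\|v\|_x\leq C\Delta^c$.
\item There is a class $w\in N$ with $\bar w\in A\cap B(x,\frac12)$ and $\|w\|_x\leq C\Delta^c$.
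\item The image of $A\cap B(x,1)$ in $\Gamma\backslash\IH$ has volume at least $(C\Delta^c)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates in a basis reduced at $x$. Choose an integer $t$ with $20\sum\|b_i\|_x\leq t\leq C\sqrt\Delta$, let $n_i$ be an integer nearest to $tx_i$, and consider the cube
$$
Q:=\{v\in N_\IR\,|\,|tv_i-n_i|\leq1\text{ for all }i\}.
$$
It contains $x$ in its interior. For $v\in Q$ we have $\|v-x\|_x<1/10$, hence $q(v)>0$ and $\bar v\in B(x,\frac12)$. So $Q\cap\widehat A$ is a polytope with nonempty interior, cut out in $Q$ by the walls meeting $B(x,1)$. For these walls, \eqref{eq:norm} and \eqref{eq:basis} give $|q(b_i,\delta)|\leq C\sqrt\Delta$. The polytope is thus defined by inequalities with integer coefficients at most $C\sqrt\Delta$. By Cramer's rule, each vertex has a positive multiple in $N$ of norm at most $C\Delta^{\rho/2}$. This proves (1). The sum $w$ of $\rho$ linearly independent such multiples satisfies (2).

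For every wall we have
$$
\sinh\dist(\bar w,\delta^\perp)=\frac{|q(w,\delta)|}{\sqrt{-q(w)q(\delta)}}\geq\frac1{\sqrt M\,\|w\|_x},
$$
so $A\cap B(x,1)$ contains a ball of radius $(C\Delta^c)^{-1}$. If $\gamma\in\Gamma$ identifies two points of $B(x,1)$, then $\dist(x,\gamma x)\leq2$, and the matrix of $\gamma$ has entries at most $C\sqrt\Delta$. There are at most $C\Delta^c$ such elements, and (3) follows.
\end{proof}

\section{The diameter of a chamber}
\label{s:diam}

We begin with two properties of Euclidean cones. Let $\IB\subset\IR^k$ be the open unit ball, $\IS$ its boundary and $\sigma$ the area measure of $\IS$.

\begin{lemma}\label{lem:cone}
Let $P\subset\IR^k$ be a closed convex cone with nonempty interior, with apex at an arbitrary point $p$. Then:
\begin{enumerate}
\item $\vol(P\cap\IB)\leq2\,\sigma(P\cap\IS)$;
\item for $\tau>0$, the points of $\IS$ at Euclidean distance at most $\tau$ from $\partial P$ form a set of measure at most $c\,\tau^{1/5}$.
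\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider the rays of $P$ issued from $p$ which meet $\IB$. The ray of direction $\xi$ meets $\IB$ in a segment of length at most $2$, and leaves it at a point of $P\cap\IS$, at distance $s(\xi)$ from $p$. In polar coordinates $\vol(P\cap\IB)\leq2\int s(\xi)^{k-1}d\xi$, and the set of exit points has area at least $\int s(\xi)^{k-1}d\xi$.

2. Put $\kappa:=\tau^{2/5}$; we may assume $\kappa<1/3$. The set
$$
\Sigma:=\bigl\{\theta\in\IS\,\bigm|\,|1-\langle\theta,p\rangle|\leq\kappa(1+|p|)\bigr\}
$$
is empty if $|p|\leq1/2$, and otherwise lies in a slab of width $6\kappa$. Hence $\sigma(\Sigma)\leq c\sqrt\kappa$. Let $Y$ be the set of the points of $\IS\setminus\Sigma$ at distance at most $\tau$ from $\partial P$. For $\theta\in Y$ we have $|\langle\theta,\theta-p\rangle|>\kappa(1+|p|)$. So $|\theta-p|>\kappa$, and the unit vector $\nu(\theta):=(\theta-p)/|\theta-p|$ satisfies $|\langle\theta,\nu(\theta)\rangle|>\kappa$. The map
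$$
Y\times[0,1]\longrightarrow\IR^k,\qquad(\theta,s)\mapsto\theta+s\nu(\theta)
$$
is at most two-to-one, with Jacobian $|\langle\theta,\nu\rangle|(1+s/|\theta-p|)^{k-1}\geq\kappa$. Since $\partial P$ is invariant under the homotheties of center $p$, the image consists of points of norm at most $2$ within distance $2\tau/\kappa$ of $\partial P$. As $P$ is convex, these points fill a volume at most $c\tau/\kappa$. Hence $\sigma(Y)\leq c\tau/\kappa^2$. Both $\sqrt\kappa$ and $\tau/\kappa^2$ are equal to $\tau^{1/5}$.
\end{proof}

The next lemma is the only place where the discriminant has to be large. Put $\eta:=1/50$.

\begin{lemma}\label{lem:transport}
There is $R\geq1$, depending only on $\rho$, such that the following holds whenever
$$
\Delta>\Delta_0:=\bigl(M\cosh(2R+8)\bigr)^\rho.
$$
Let $A$ be a chamber and $Z:=\{y\in A\,|\,\dist(y,\partial A)\leq1\}$. Let $E\subset A$ be a $\Gamma_A$-invariant open set and $E^R:=\{x\in A\,|\,\dist(x,E)<R\}$. Then
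$$
\vol\bigl(\Gamma_A\backslash(E\cap Z)\bigr)\leq\eta\,\vol\bigl(\Gamma_A\backslash E^R\bigr).
$$
\end{lemma}

\begin{proof}
Let $R\geq1$ be arbitrary for the moment, and let $x\in A$. If $\rho$ linearly independent vectors of $\cW$ had walls within distance $R+4$ of $x$, Hadamard's inequality and \eqref{eq:norm} would give $\Delta\leq\Delta_0$. So the vectors $\delta$ of all these walls are orthogonal to some nonzero $a\in N$. Discarding a set of measure zero, we assume that $x$ is orthogonal to no nonzero vector of $N$.

Consider the Klein model centered at $x$, that is, the unit ball $\IB$ of the affine hyperplane $q(x,\cdot)=1$, with origin $x$. The walls just considered all pass through the point $p:=a/q(x,a)$ of this hyperplane. Hence, inside $B(x,R+4)$, the chamber $A$ is the interior of a convex cone $P$ with apex $p$. (If there is no such wall, $P$ is the whole space.) Let $\beta(t)$ be the volume of a hyperbolic ball of radius $t$. We draw two consequences.

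First, $A\cap B(x,R)$ contains, up to measure zero, the sector of radius $R$ with vertex $x$ over $P\cap\IS$. The hyperbolic and Euclidean volumes are comparable on $B(x,1)$, so Lemma~\ref{lem:cone}(1) gives
\begin{equation}\label{eq:growth}
\beta(R)\vol\bigl(A\cap B(x,1)\bigr)\leq c\,\vol\bigl(A\cap B(x,R)\bigr).
\end{equation}

Second, let $y=(\tanh t)\theta$, with $\theta\in\IS$ and $2\leq t\leq R+1$, be at hyperbolic distance at most $2$ from $\partial A$. The Klein metric dominates $|dz|^2/(1-|z|^2)$, so the Euclidean distance from $y$ to $\partial P$ is at most $2/\cosh(t-2)$. Thus $\theta$ is within $32e^{-t}$ of $\partial P$. By Lemma~\ref{lem:cone}(2) these directions have measure at most $ce^{-t/5}$. Integrating over $t$, we find that the points of $B(x,R+1)$ within distance $2$ of $\partial A$ fill a volume at most $ce^{-R/5}\beta(R)$. Taking a maximal $\frac12$-separated subset, we cover $Z\cap B(x,R)$ by at most $ce^{-R/5}\beta(R)$ balls of radius $\frac12$. If $B$ is one of them and $y\in B$, then $B\subset B(y,1)$, so the integral of $1/\vol(A\cap B(y,1))$ over $A\cap B$ is at most $1$. Therefore
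\begin{equation}\label{eq:cover}
\int_{Z\cap B(x,R)}\frac{dy}{\vol(A\cap B(y,1))}\leq ce^{-R/5}\beta(R).
\end{equation}

Now define a function on $A\times A$ by
$$
K(y,x):=\frac1{\vol(A\cap B(y,R))}\quad\text{if $y\in E\cap Z$ and $\dist(x,y)<R$},
$$
and $K(y,x):=0$ otherwise. For $y\in E\cap Z$ we have $\int_AK(y,x)\,dx=1$. By \eqref{eq:growth} applied at $y$ and by \eqref{eq:cover}, we have $\int_AK(y,x)\,dy\leq ce^{-R/5}$ for almost every $x$, and this integral vanishes if $x\notin E^R$. Since $K$ is invariant under the diagonal action of $\Gamma_A$, we may integrate it over $\Gamma_A\backslash(A\times A)$ in either order. This gives
$$
\vol\bigl(\Gamma_A\backslash(E\cap Z)\bigr)\leq ce^{-R/5}\vol\bigl(\Gamma_A\backslash E^R\bigr).
$$
The constant $c$ does not depend on $R$, and we choose $R$ so that $ce^{-R/5}\leq\eta$.
\end{proof}

\begin{proposition}\label{prop:diam}\text{}
\begin{enumerate}
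\item Assume $\Delta>\Delta_0$. Let $A,A'$ be chambers, $x\in A_0$ and $x'\in A'_0$. There is $\gamma\in\Gamma$ with $\gamma A'=A$ and
$$
\dist(x,\gamma x')\leq c\log(\Delta I)+C.
$$
\item Assume $\Delta\leq\Delta_0$. For every chamber $A$ and all $x,x'\in A_0$ there is $\gamma\in\Gamma_A$ such that $\dist(x,\gamma x')$ is bounded in terms of $\rho$, $M$ and $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Put $V:=\vol(\Gamma\backslash\IH)$. Distinct chambers are disjoint, so $\Gamma_A\backslash A$ is an open subset of $\Gamma\backslash\IH$. For $r\geq1$ put
$$
E_r:=\{y\in A\,|\,\dist(y,\Gamma_Ax)<r\},\qquad v(r):=\vol(\Gamma_A\backslash E_r).
$$
Thus $v(r)$ is the volume of the image of $A\cap B(x,r)$. We claim that
\begin{equation}\label{eq:expand}
v(r+1)\leq V/2\quad\Longrightarrow\quad v(r+R+1)>(1+\eta)v(r).
\end{equation}
Suppose not, and consider on $A$ the function
$$
F(y):=\min\bigl\{1,\ \dist(y,\partial A),\ \max(0,r+1-\dist(y,\Gamma_Ax))\bigr\}.
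$$
It descends to $\Gamma_A\backslash A$. Extended by zero, it is a $1$-Lipschitz function with compact support on $\Gamma\backslash\IH$, and it vanishes on at least half of the volume. By Lemma~\ref{lem:transport},
$$
\vol\bigl(\Gamma_A\backslash(E_{r+1}\cap Z)\bigr)\leq\eta\,v(r+R+1)\leq2\eta\,v(r).
$$
We have $F=1$ on $E_r\setminus Z$, and $\nabla F=0$ almost everywhere outside $(E_{r+1}\cap Z)\cup(E_{r+1}\setminus E_r)$. Hence
$$
\int F^2\geq(1-2\eta)v(r),\qquad\int|\nabla F|^2\leq3\eta\,v(r).
$$
For $\eta=1/50$ this contradicts \eqref{eq:gap}, and \eqref{eq:expand} is proved.

By Lemmas~\ref{lem:volume} and~\ref{lem:small}(3) we have $V/v(1)\leq CI\Delta^c$. Iterating \eqref{eq:expand}, we get $v(r_0)>V/2$ for $r_0:=c\log(\Delta I)+C$. The same holds for $(A',x')$. So the images of $A\cap B(x,r_0)$ and of $A'\cap B(x',r_0)$ in $\Gamma\backslash\IH$ meet, and some $\gamma\in\Gamma$ sends a point of the second set into the first. Then $\gamma A'=A$ and $\dist(x,\gamma x')<2r_0$.

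2. There are finitely many lattices $N$ of rank $\rho$ with $\Delta\leq\Delta_0$. For each of them, the finitely generated group $\Orth^+(N)$ (see~\cite{BHC}) has finitely many subgroups $\Gamma$ of index at most $I$. Fix $N$, $\Gamma$ and a compact set $\Omega$ with $\Gamma\Omega\supset\IH_0$ (Lemma~\ref{lem:volume}). Every wall and every chamber meets $\IH_0$, so it has a translate meeting $\Omega$. By local finiteness there are finitely many possible sets $\cW$, and each has finitely many orbits of chambers. It remains to see that $\Gamma_A\backslash A_0$ is compact. If $\gamma_1A,\dots,\gamma_sA$ are the translates of $A$ whose closures meet $\Omega$, then $A_0\subset\bigcup_i\Gamma_A\gamma_i^{-1}\Omega$.
\end{proof}

\section{The groups of automorphisms and of birational transformations}
\label{s:main}

We return to the setting of \S\ref{s:tools}. From now on $C$ may depend on $\iota$ as well.

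\begin{theorem}\label{th:main}
Let $X$ be a projective irreducible holomorphic symplectic manifold of Picard number $\rho\geq3$, let $\Delta$ be the absolute value of the discriminant of $\NS(X)$, and let $h\in\NS(X)$ be ample. The following holds with $L:=C\Delta^c$, where $c$ depends only on $\rho$ and $C$ only on the deformation type of $X$.
\begin{enumerate}
\item Each of the groups $\Aut(X)$ and $\Bir(X)$ has a finite presentation whose relations have length three and whose generators satisfy
$$
q(h,f^*h)\leq L\,q(h)^2.
$$
\item Let $\Pi$ be the rational polyhedral cone spanned by the nef classes $v\in\NS(X)$ with $q(h,v)\leq L\,q(h)$. Then $\Aut(X)\cdot\Pi=\Nef^+(X)$. The same holds for the closed movable cone, $\Bir(X)$ and $\Mov^+(X)$.
\item The manifold $X$ has an ample class of square at most $L$.
\item Let $Y$ be a projective irreducible holomorphic symplectic manifold with an ample class $h'$. If $Y$ is isomorphic (resp.\ birational) to $X$, there is an isomorphism (resp.\ a birational map) $f$ from $X$ to $Y$ with
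$$
q(h,f^*h')\leq L\,q(h)\,q(h').
$$
\end{enumerate}
\end{theorem}

\begin{proof}
We treat both groups together. Let $(G,A)$ be either $\Aut(X)$ with the ample chamber, or $\Bir(X)$ with the movable chamber, and let $\cW$ be the corresponding set given by (b). The group $G$ acts on $\IH$ by $f\mapsto(f^{-1})^*$, preserving $A$ and $\IH_0$. Take $\Gamma:=\Gamma_1$. By (a), every element of $\Gamma_A$ is induced by an element of $G$. Put $x_0:=\pi(\bar h)\in A_0$. By Lemma~\ref{lem:group} and Proposition~\ref{prop:diam}, there is $D$ with
\begin{equation}\label{eq:D}
A_0\subset G\cdot B(x_0,D),\qquad e^D\leq C\Delta^c.
\end{equation}

1. For $y\in\overline A\cap B(x_0,D)$, the distance from $y$ to $\pi(y)$ is the distance from $y$ to $\IH_0$, so it is less than $D$. Hence $\pi(\overline A\cap B(x_0,D))$ is a path connected subset of $A_0\cap B(x_0,2D)$, and it contains $A_0\cap B(x_0,D)$. Let $U$ be the path component of $A_0\cap B(x_0,2D)$ containing it. As a retract of a convex set, $A_0$ is locally path connected and simply connected. So $U$ is open in $A_0$, and $G\cdot U=A_0$ by \eqref{eq:D}. By Macbeath's theorem \cite[Theorem~I.8.10]{BH}, the group $G$ is generated by
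$$
S:=\{f\in G\,|\,f\cdot U\cap U\neq\emptyset\},
$$
with defining relations of the form $f_1f_2=f_3$. An element of $S$ moves $x_0$ by less than $4D$, hence moves $\bar h$ by less than $4D+\log q(h)$, by \eqref{eq:depth}. Therefore
$$
q(h,f^*h)=q(h)\cosh\dist(\bar h,f^*\bar h)\leq e^{4D}q(h)^2.
$$
The set $S$ is finite, because the orbit of $h$ is discrete and its stabilizer in $G$ is finite.

2. By \eqref{eq:norm} and \eqref{eq:depth} we have $\|h\|_{x_0}\leq q(h)$. So it suffices to consider the cone $\Pi_0$ spanned by the $v\in N\cap\widehat A$ with $\|v\|_{x_0}\leq C\Delta^ce^D$, where $C\Delta^c\geq1$ is the bound of Lemma~\ref{lem:small}. Let $y\in\overline A$ and $x:=\pi(y)$. After applying an element of $G$ we may assume that $\dist(x,x_0)<D$. Then $x\in\Pi_0$ by Lemma~\ref{lem:small}(1) and \eqref{eq:norm}. If $y\neq x$, then $y$ lies in a horoball $B_u$ and is a positive combination of $x$ and $u$. Here $u\in\widehat A$ and $\|u\|_x=\sqrt2\,\varepsilon\leq1$, so $u\in\Pi_0$ and $y\in\Pi_0$.

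It remains to consider the isotropic rays of the cone generated by $N\cap\widehat A$. Such a ray is spanned by a primitive vector $u\in N\cap\widehat A$. The horoball $B_u$ meets $A$, so we have just seen that a translate of $u$ lies in $\Pi_0$.

3. This is Lemma~\ref{lem:small}(2) for the ample chamber, since $q(w)\leq\|w\|_x^2$.

4. Let $f_0$ be any isomorphism (resp.\ birational map) from $X$ to $Y$ and put $h_1:=f_0^*h'$. Then $\bar h_1\in A$ and $q(h_1)=q(h')$. By \eqref{eq:D}, after composing $f_0$ with an element of $G$ we have $\dist(x_0,\pi(\bar h_1))<D$. By \eqref{eq:depth},
$$
\dist(\bar h,\bar h_1)<D+\tfrac12\log\bigl(q(h)q(h')\bigr),
$$
and so $q(h,h_1)\leq e^Dq(h)q(h')$.
\end{proof}

The first part of Proposition~\ref{prop:diam} holds at every level $m$ with the same $\Delta_0$. This gives a way to produce automorphisms with a prescribed action.

\begin{theorem}\label{th:approx}
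Keep the hypotheses of Theorem~\ref{th:main} and assume $\Delta>\Delta_0$, a bound depending only on $\rho$ and on the deformation type. For every $g\in\Mon^2_{\Hdg}(X)$ and every $m\geq1$ there is $f\in\Aut(X)$ such that $f^*$ agrees with $g$ on the transcendental lattice and on $H^2(X,\IZ)/mH^2(X,\IZ)$, and
$$
q(h,f^*h)\leq C(m\Delta)^c\,q(h)^2.
$$
\end{theorem}

\begin{proof}
Let $A$ be the ample chamber and $x_0:=\pi(\bar h)$. Apply Proposition~\ref{prop:diam}(1) to the group $\Gamma_m$, the chambers $g^{-1}A$ and $A$, and the points $g^{-1}x_0$ and $x_0$. Using the index bound of Lemma~\ref{lem:group}, we get $\gamma\in\Gamma_m$ with
$$
g\gamma A=A,\qquad\dist(x_0,g\gamma x_0)\leq c\log(m\Delta)+C.
$$
By (a), $g\gamma=f^*$ for an automorphism $f$. Since $\gamma$ is trivial on $T$ and modulo $m$, the map $f$ has the required action. The bound on its degree follows from \eqref{eq:depth}.
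\end{proof}

\section{Applications and examples}
\label{s:examples}

Theorem~\ref{th:main} also bounds the geometric objects which the cone conjecture is meant to control. We keep its notation.

\begin{corollary}\text{}
\begin{enumerate}
\item Up to an automorphism, every contraction of $X$ onto a normal projective variety, in particular every Lagrangian fibration, is defined by a nef class $v$ with $q(h,v)\leq\rho L\,q(h)$.
\item Every projective irreducible holomorphic symplectic manifold $Y$ birational to $X$ has an ample class $h'$ with $q(h')\leq L$, and there is a birational map $f\colon X\dashrightarrow Y$ with $q(h,f^*h')\leq L^2q(h)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Up to an automorphism, the pull-back of an ample class by the contraction lies in $\Pi$. By Carath\'eodory's theorem it is a positive combination of at most $\rho$ generators of $\Pi$. Their sum $v$ is nef and vanishes on the same curves. This proves (1). For (2), apply Theorem~\ref{th:main}(3) to $Y$, which has the same deformation type and the same N\'eron--Severi lattice as $X$, and then apply Theorem~\ref{th:main}(4).
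\end{proof}

Let $S$ be a projective K3 surface and let $2\delta$ be the class of the exceptional divisor of the Hilbert scheme $S^{[n]}$, $n\geq2$. The automorphisms of $S^{[n]}$ induced by $S$, called \emph{natural}, are those which fix $\delta$ \cite[Theorem~1]{BoSa}. Theorem~\ref{th:approx} provides many others.

\begin{corollary}
If $S$ has Picard number at least two and the discriminant of $\NS(S)$ is large enough in terms of $n$, then for every $m\geq3$ there is a non-natural automorphism $f$ of $S^{[n]}$ with $f^*\delta\equiv-\delta\pmod m$.
\end{corollary}

\begin{proof}
The lattice $\NS(S^{[n]})=\NS(S)\oplus\IZ\delta$ has rank at least three and large discriminant. The reflection in $\delta$ is a Hodge monodromy operator \cite[\S6]{Markman}, and we apply Theorem~\ref{th:approx} to it. Since $\delta$ is primitive and $m\geq3$, we have $f^*\delta\neq\delta$.
\end{proof}

Finally, the shape of Theorem~\ref{th:main} cannot be improved, even for K3 surfaces.

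\begin{proposition}\label{prop:sharp}\text{}
\begin{enumerate}
\item There are K3 surfaces with $\rho=3$, $q(h)=4$ and $\Delta$ arbitrarily large for which every generating set of $\Aut(X)$ contains a map with $q(h,f^*h)\geq\sqrt\Delta/4$.
\item There are K3 surfaces with $\rho=2$, $q(h)=4$ and $\Delta$ arbitrarily large for which every generating set of $\Aut(X)$ contains a map with $q(h,f^*h)\geq\exp(\sqrt\Delta/40)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every even hyperbolic lattice $N$ of rank at most $10$ is the N\'eron--Severi lattice of a K3 surface \cite[Corollary~2.9]{Morrison}. If all squares in $N$ are divisible by $4$, the ample cone is the positive cone and the image of $\Aut(X)$ has finite index in $\Orth^+(N)$. In both examples $h$ is the first basis vector.

1. Take $N=\langle4\rangle\oplus\langle-4\rangle\oplus\langle-4j\rangle$, so that $\Delta=64j$. For the norm $\|\cdot\|_{\bar h}$, the first two basis vectors have norm $2$, and every vector of $N$ outside their span has norm at least $2\sqrt j$. By \eqref{eq:norm}, an isometry moving $\bar h$ by less than $\log\sqrt j$ preserves this span. A subgroup of finite index in $\Orth^+(N)$ acts irreducibly on $N_\IR$. So some generator has $q(h,f^*h)\geq4\cosh(\log\sqrt j)\geq2\sqrt j$.

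2. Take $N=\langle4\rangle\oplus\langle-4\cdot5^{2j+1}\rangle$, so that $\Delta=80\cdot25^j$. This lattice is anisotropic, so $\Aut(X)$ acts on the hyperbolic line as an infinite group. Let $\phi$ be the golden ratio. A nontrivial translation has length $\log\lambda$, where $\lambda>1$ is a unit of $\IZ[5^j\sqrt5]$. Then $\lambda=\phi^l$, where $5^j$ divides the $l$-th Fibonacci number and hence divides $l$. A generating set contains a nontrivial translation or two distinct reflections, so one of its elements moves $\bar h$ by at least $\frac12\,5^j\log\phi$. For this element $q(h,f^*h)\geq2\phi^{5^j/2}\geq\exp(\sqrt\Delta/40)$.
\end{proof}

The exponent produced by our proof is certainly far from the truth, because the radius $R$ of Lemma~\ref{lem:transport} and the counting in Lemma~\ref{lem:volume} are both crude.

\begin{question}
For a given $\rho\geq3$, what is the smallest exponent $c$ for which Theorem~\ref{th:main}(1) holds?
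\end{question}

\end{document}
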